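\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\RP{\mathbb{RP}}
\newcommand\Vol{\mathrm{Vol}}
\newcommand\Area{\mathrm{Area}}

\begin{document}

\title[The Choe--Gulliver conjecture]{The Choe--Gulliver conjecture and \\ minimal submanifolds with boundary in a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choe and Gulliver conjectured that the density of an $n$-dimensional minimal submanifold of a Euclidean space is at most half the total absolute curvature $\tau$ of its boundary, so that $\tau<4$ forces embeddedness. For $n=2$ this is a theorem of Ekholm, White, and Wienholtz. We disprove both assertions for every $n\ge3$: embedded spheres with $\tau$ arbitrarily close to its least possible value $2$ bound minimal balls with points of arbitrary multiplicity. The ball can be a strictly stable hypersurface, or calibrated of codimension two, or have its boundary in an ellipsoid. For a boundary lying in a round sphere, we determine the best constant in the density estimate at the centre up to a factor $n$, and we obtain a sharp estimate when $n=3$. It follows that the conjectured inequality holds at the vertex of every regular $n$-dimensional minimal cone if and only if $n\le3$.
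\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The total curvature of a closed curve controls both its knot type and the minimal surfaces which it bounds. F\'ary and Milnor \cite{Milnor} showed that a knot in $\R^3$ of total curvature less than $4\pi$ is trivial. Nitsche \cite{Nitsche} proved that an analytic Jordan curve satisfying this bound spans only one minimal disc. In 2002, Ekholm, White, and Wienholtz \cite{EWW} showed that every minimal surface bounded by such a curve is embedded, in any codimension and regardless of its topological type. Their proof rests on the estimate that the density at an interior point is at most the total curvature of the boundary divided by $2\pi$.

In higher dimensions, the natural substitute for total curvature is the {\em total absolute curvature} of Chern and Lashof \cite{ChernLashof}. For a closed submanifold $\Gamma\subset\R^m$, this is the average $\tau(\Gamma)$, over all unit vectors $a\in\R^m$, of the number of critical points of the height function $x\mapsto a\cdot x$ on $\Gamma$. Thus $\tau(\Gamma)\ge2$, and for a curve $\pi\tau(\Gamma)$ is the total curvature. Choe and Gulliver \cite[Section 4]{ChoeGulliver} conjectured that the density of an $n$-dimensional minimal submanifold $\Sigma\subset\R^m$ spanning $\Gamma$ satisfies
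\begin{equation}\label{eq:CG}
	\Theta_\Sigma(q)\le \tfrac12\,\tau(\Gamma),\qquad q\in\Sigma.
\end{equation}
(In their notation, $\tau(\Gamma)=\int_\Gamma K^*\,dV_\Gamma$.) As they pointed out, it would follow that an immersed minimal submanifold spanning a connected boundary with $\tau(\Gamma)<4$ is embedded.

We show that the conjecture and this consequence are false for every $n\ge3$. In fact, no function of $n$ and $\tau(\Gamma)$ bounds the density; see Theorem \ref{th:main} and Corollary \ref{cor:main}. The examples are explicit. We lower their total absolute curvature by a linear stretching, a classical device used by Milnor \cite{Milnor} for knots and by Kuiper \cite{Kuiper} for closed manifolds. Such a stretching usually destroys minimality, but from dimension three on there are minimal submanifolds with multiple points for which it does not.

In Section \ref{sec:sphere} we assume that $\Gamma$ lies in a round sphere centred at $q$. This includes the basic case of a minimal cone with vertex $q$. The density is then controlled by the volume of $\Gamma$. Bounds on the volume of a closed submanifold of a ball by its total absolute curvature go back to F\'ary \cite{Fary}; see also Burago and Zalgaller \cite{BuragoZalgaller}. The issue here is the size of the constant. We prove that the best constant in place of $1/2$ in \eqref{eq:CG} lies between $2^{(n-2)/2}/n$ and $2^{(n-2)/2}$. For $n=3$ we find a sharp inequality involving the Euler characteristic of $\Gamma$, with equality for the Veronese surface (Theorem \ref{th:sphere}). This decides the conjecture at the vertices of cones in all dimensions (Theorem \ref{th:cones}).

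\section{Multiple points and small total absolute curvature}\label{sec:main}

Let $B$ be a compact $n$-manifold with boundary $bB$. We say that a minimal immersion $F:B\to\R^m$ {\em spans} $\Gamma$ if it restricts to a smooth embedding of $bB$ onto $\Gamma$. Its density at a point $q\notin\Gamma$ is the number of points in $F^{-1}(q)$. Our main result, proved in Section \ref{sec:proof}, is the following.

\begin{theorem}\label{th:main}
Let $n\ge3$ and $k\ge2$ be integers, and let $\epsilon>0$. There is a minimal immersion $F$ of the closed $n$-ball into a Euclidean space $\R^m$, spanning an embedded sphere $\Gamma\subset\R^m\setminus\{0\}$, such that
\[
	\tau(\Gamma)<2+\epsilon\quad\text{and}\quad F^{-1}(0)\ \text{consists of $k$ points}.
\]
Moreover, $F$ can be chosen to have any one of the following properties.
\begin{enumerate}[\rm (a)]
\item $m=n+2$ and $F$ is calibrated, hence area minimising.
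\item $m=n+1$ and $F$ is strictly stable.
\item $m=3n-2$ and $\Gamma$ lies in the boundary of an ellipsoid centred at $0$.
\end{enumerate}
\end{theorem}

The number $2+\epsilon$ cannot be replaced by $2$. By \cite{ChernLashof}, a closed $(n-1)$-manifold with $\tau=2$ is a convex hypersurface in an affine $n$-plane, and by the maximum principle a minimal immersion spanning it lies in that plane.

\begin{corollary}\label{cor:main}
Let $n\ge3$. The inequality \eqref{eq:CG} fails in every positive codimension, and no condition $\tau(\Gamma)<c$ with $c>2$ implies that the immersed minimal $n$-manifolds spanning a connected boundary $\Gamma$ are embedded, or have uniformly bounded density.
\end{corollary}

\begin{remark}
Part (c) shows that it does not help to assume that $\Gamma$ lies in the boundary of a strictly convex body. It should be compared with Theorem \ref{th:sphere}, which gives a density bound when the ellipsoid is a round ball.
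\end{remark}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We first recall a Gaussian form of the Chern--Lashof integral, which is an instance of the Kac--Rice formula. Let $\Gamma$ be a closed immersed $d$-manifold in $\R^m$, and let $A_\xi$ denote its shape operator for the normal vector $\xi$. The critical points of the height function $x\mapsto a\cdot x$ correspond to the preimages of $a$ under the map $(x,\xi)\mapsto\xi$ from the normal bundle to $\R^m$. The Jacobian of this map is $|\det A_\xi|$. The number of critical points depends only on the direction of $a$, so we may average it with respect to the standard Gaussian measure on $\R^m$. The area formula then gives
\begin{equation}\label{eq:tau}
	\tau(\Gamma)=(2\pi)^{-d/2}\int_\Gamma \E\,|\det A_\xi|\,dV,
\end{equation}
where $\E$ is the expectation and $\xi$ is a standard Gaussian vector in the normal space. In particular, $\tau$ is finite, and it depends continuously on the immersion in the $C^2$ topology.

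Set $l=n-2\ge1$, let $\overline{\mathbb D}$ be the closed unit disc in $\C$, and let
\[
	B=\{(z,t)\in\C\times\R^l:|z|^2+|t|^2\le1\}.
\]
Parts (a) and (b) of the theorem will follow from the next proposition.

\begin{proposition}\label{prop:stretch}
Let $f:\overline{\mathbb D}\to\R^p$ be a smooth minimal immersion which is injective on every circle $\{|z|=r\}$, $0<r\le1$. For every $L>0$ the map
\[
	F_L:B\to\R^p\times\R^l,\qquad F_L(z,t)=(f(z),Lt),
\]
is a minimal immersion spanning an embedded sphere $\Gamma_L$. There is a constant $C$, independent of $L$, such that $\tau(\Gamma_L)\le 2+CL^{-l}$.
\end{proposition}

\begin{proof}
The product of a minimal surface with $\R^l$ is minimal. If two points $(z,t),(z',t')\in bB$ have the same image, then $t=t'$. Hence $|z|=|z'|$, and so $z=z'$ by the assumption on $f$. Thus $F_L$ embeds $bB$.

For $(a,b)\in\R^p\times\R^l$, let $\mu(a,b)$ be the number of critical points of $a\cdot f(z)+b\cdot t$ on the round sphere $bB$. The function $\mu$ is homogeneous of degree zero, and it is integrable on the unit sphere since $\tau(\Gamma_1)<\infty$. If $|b|=1$, then $b\cdot t$ is a Morse function on $bB$ with two critical points. This property is open in the $C^2$ topology. By compactness of the set $\{|b|=1\}$, there is a $c>0$ such that
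\[
	\mu(a,b)=2\quad\text{whenever $b\ne0$ and $|a|\le c|b|$}.
\]
Now
\[
	\tau(\Gamma_L)=(2\pi)^{-(p+l)/2}\int \mu(a,Lb)\,e^{-(|a|^2+|b|^2)/2}\,da\,db.
\]
The region $|a|\le cL|b|$ contributes at most $2$. On its complement we substitute $b'=Lb$ and obtain
\[
	\tau(\Gamma_L)\le 2+L^{-l}\int_{\{|a|>c|b'|\}}\mu(a,b')\,e^{-|a|^2/2}\,da\,db'.
\]
On the last region $|a|$ is comparable to $|(a,b')|$, so integration in polar coordinates shows that the integral is finite.
\end{proof}

Given real numbers $0<r_1<\cdots<r_k<1$, put
\begin{equation}\label{eq:gamma}
	P(z)=\prod_{j=1}^k(z-r_j),\qquad
	\gamma(z)=(\gamma_1(z),\gamma_2(z))=\bigl(P(z),zP(z)\bigr).
\end{equation}
The zeros of $P$ are simple, so $\gamma'=(P',P+zP')$ has no zeros on $\C$. Where $P(z)\ne0$ we can recover $z$ as $\gamma_2(z)/\gamma_1(z)$. Hence the only multiple point of $\gamma$ is the origin, and its preimages are $r_1,\ldots,r_k$.

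\begin{proof}[Proof of Theorem \ref{th:main} {\rm (a)}]
The points $r_j$ lie on distinct circles, so Proposition \ref{prop:stretch} applies to the holomorphic immersion $f=\gamma:\overline{\mathbb D}\to\C^2$. The set $F_L^{-1}(0)$ consists of the $k$ interior points $(r_j,0)$. The immersion $F_L$ is calibrated by $\omega\wedge dt_1\wedge\cdots\wedge dt_l$, where $\omega$ is the K\"ahler form of $\C^2$. It remains to choose $L$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} {\rm (b)}]
We shall use a minimal ribbon in $\R^3$ along the plane curve $\gamma|_{[-1,1]}$, whose width decreases rapidly along the curve. The ribbon is given by Bj\"orling's formula.

The polynomial $(\gamma_1')^2+(\gamma_2')^2$ is positive on $[-1,1]$. On a thin open rectangle containing this segment, it has a nowhere vanishing holomorphic square root $v$ which is positive on the real axis. Writing $\zeta=s+iu$, we set
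\[
	X(s,u)=\Bigl(\operatorname{Re}\gamma_1(\zeta),\ \operatorname{Re}\gamma_2(\zeta),\
	\operatorname{Im}\int_0^\zeta v\Bigr).
\]
The vector $2\partial X/\partial\zeta=(\gamma_1',\gamma_2',-iv)$ is holomorphic, null, and nonzero, so $X$ is a conformal minimal immersion. We have $X(s,0)=(\gamma(s),0)$. The third component has the form $X_3(s,u)=u\,\beta(s,u)$, where $\beta$ is smooth and $\beta(s,0)=v(s)>0$. Hence there are $\delta_0>0$ and $C_0\ge1$ such that $\beta>0$ and $\max\beta\le C_0\min\beta$ on $Q=[-1,1]\times[-\delta_0,\delta_0]$.

Let $\eta=\frac12\min_j(r_{j+1}-r_j)$. We claim that, after decreasing $\delta_0$, any two distinct points $(s,u),(s',u')\in Q$ with $s\le s'$ and $X(s,u)=X(s',u')$ satisfy
\begin{equation}\label{eq:double}
	s>0,\qquad s'-s>\eta,\qquad |u|\le C_0|u'|.
\end{equation}
The last inequality follows by comparing third components. If one of the first two failed for arbitrarily small $\delta_0$, a sequence of such pairs would converge to points $(s_0,0)$, $(s_0',0)$ with $\gamma(s_0)=\gamma(s_0')$. These points are distinct, because an immersion is locally injective. So $s_0=r_i$ and $s_0'=r_j$ for some $i<j$. Then both inequalities hold for all late terms of the sequence, a contradiction.

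Choose $\Lambda>0$ with $C_0e^{-\Lambda\eta}\le1$, then choose $\delta>0$ with $\delta e^\Lambda\le\delta_0$, and define
\[
	f(x+iy)=X\bigl(x,\delta e^{-\Lambda x}y\bigr),\qquad x+iy\in\overline{\mathbb D}.
\]
This is a minimal immersion, being a reparametrisation of a part of $X$. Suppose that $f$ takes the same value at distinct points $x+iy$ and $x'+iy'$, where $x\le x'$. By \eqref{eq:double},
\[
	0<x<x'\qquad\text{and}\qquad |y|\le C_0e^{-\Lambda(x'-x)}|y'|\le|y'|.
\]
Thus $x^2+y^2<x'^2+y'^2$, which shows that $f$ is injective on every circle about $0$. Also $f^{-1}(0)=\{r_1,\ldots,r_k\}$, since $X_3$ vanishes in $Q$ only for $u=0$. Proposition \ref{prop:stretch} with $L$ large now gives the required immersion into $\R^{3+l}=\R^{n+1}$.

It remains to arrange stability. In the conformal coordinates $(s,u)$, the second variation of $X$ is
\[
	\int\bigl(\phi_s^2+\phi_u^2-W\phi^2\bigr)\,ds\,du,
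\]
where $W$ is a fixed bounded function on $Q$. The domain parametrised by $f$ lies in the strip $|u|\le\delta e^\Lambda$. If $\delta$ was chosen so small that $(\pi/(2\delta e^\Lambda))^2>\max_Q W$, the Poincar\'e inequality in the variable $u$ makes this form positive definite on functions vanishing on the boundary. The hypersurface $F_L$ is part of a product with a flat factor. Applying the above to each slice $t=\mathrm{const}$ and integrating in $t$ shows that $F_L$ is strictly stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} {\rm (c)}]
We now let the flat factor turn with $z$, in the spirit of the twisted cones of Bryant \cite{Bryant}. Let
\[
	G(x+iy)=\frac{(2x,\,2y,\,1-x^2-y^2)}{1+x^2+y^2}\in S^2,
	\qquad g(z)=G(\delta z),\quad 0<\delta<1.
\]
The map $g$ is conformal, and $\Delta g=-2\lambda g$ with $\lambda=|g_x|^2=|g_y|^2>0$. Given a holomorphic map $f:\C\to\C^2$, consider
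\[
	\Phi(z,t)=\bigl(f(z),\,t\otimes g(z)\bigr)\in\C^2\times(\R^l\otimes\R^3)=\R^{3n-2}.
\]
Since $g\cdot dg=0$, the induced metric is $w|dz|^2+|dt|^2$, where $w=|f'|^2+\lambda|t|^2$. Where $w>0$, its Laplacian is
\[
	w^{-1}\bigl(\Delta_z+\operatorname{div}_t(w\nabla_t)\bigr).
\]
This operator annihilates $f$. It also annihilates each $t_jg$, because $t_j\Delta g+2\lambda t_jg=0$. Hence $\Phi$ is a minimal immersion on $\{w>0\}$. Set
\[
	B_f=\{(z,t):|f(z)|^2+|t|^2\le1\},\qquad F_L(z,t)=\Phi(z,Lt).
\]
Then $F_L$ maps $bB_f$ into the ellipsoid $\{(U,V):|U|^2+L^{-2}|V|^2=1\}$.

We first take $f(z)=(z^k,z^{k+1})$. The function $\rho=|f|^2=|z|^{2k}+|z|^{2k+2}$ is convex, so $B_f$ is a smoothly bounded convex body, and $|z|<1$ on it. The function $w$ vanishes only at the origin. The map $F_L$ is injective on $B_f$: for $t=0$ this holds since $f$ is injective, and for $t\ne0$ since $g$ embeds the unit disc in an open hemisphere. Hence $\Gamma_{\delta,L}=F_L(bB_f)$ is a smoothly embedded sphere. We claim that
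\begin{equation}\label{eq:limit}
	\lim_{\delta\to0}\ \limsup_{L\to\infty}\ \tau(\Gamma_{\delta,L})=2.
\end{equation}

After division by $L$, the height functions on $\Gamma_{\delta,L}$ are
\begin{equation}\label{eq:heights}
	L^{-1}a\cdot f(z)+t\cdot MG(\delta z),\qquad (z,t)\in bB_f,
\end{equation}
where $a\in\R^4$ and $M$ is an $l\times3$ matrix. They form a semialgebraic family in the parameters $(a,M,\delta,L)$. The finite members of a semialgebraic family of sets have bounded cardinality. Hence there is an $N$, independent of the parameters, such that every Morse function of the form \eqref{eq:heights} has at most $N$ critical points.

Call $M$ {\em good for $\delta$} if $\varphi(z,t)=t\cdot MG(\delta z)$ is a Morse function on $bB_f$ with two critical points. In that case, for each $a$ the function \eqref{eq:heights} has two critical points when $L$ is large. By dominated convergence, \eqref{eq:limit} will follow if almost every $M$ is good for all sufficiently small $\delta$.

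Almost every $M$ satisfies $Me_1\cdot Me_3\ne0$. Fix such an $M$. Since $G(0)=e_3$ and $G_x(0)=2e_1$, the function $h=\log|MG|$ is smooth near $0$ and $\nabla h(0)\ne0$. For small $\delta$, the function $\varphi$ has no critical points with $t=0$, since there all $t$-directions are tangent to $bB_f$. Over a point $z$ with $\rho(z)<1$, its critical points on the fibre are the two nondegenerate extrema
\[
	t=\pm\sqrt{1-\rho(z)}\,\frac{MG(\delta z)}{|MG(\delta z)|}.
\]
(If $l=1$, the fibre consists of these two points.) The corresponding values are $\pm e^{\psi(z)}$, where
\[
	\psi(z)=\tfrac12\log(1-\rho(z))+h(\delta z).
\]
It therefore suffices to show that $\psi$ has exactly one critical point in the disc $\{\rho<1\}$, and that this point is nondegenerate.

Below, $c_1,c_2,c_3$ are positive constants independent of small $\delta$. The gradient of the second term of $\psi$ has length at least $c_1\delta$, while that of the first is $O(|z|^{2k-1})$ near $0$. So every critical point satisfies $|z|^{2k-1}\ge c_2\delta$. As $\operatorname{Hess}\rho\ge 2|z|^{2k-2}I$ and $|z|<1$, at such a point we have
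\[
	\operatorname{Hess}\psi\le -\tfrac12\operatorname{Hess}\rho+c_3\delta^2I
	\le(-c_2\delta+c_3\delta^2)I<0.
\]
Thus all critical points of $\psi$ are nondegenerate maxima. Since $\psi\to-\infty$ at the boundary of the disc, the Euler characteristic shows that there is exactly one. This proves \eqref{eq:limit}.

Fix $\delta$ and $L$ with $\tau(\Gamma_{\delta,L})<2+\epsilon$. We now replace $f$ by the map $\gamma$ in \eqref{eq:gamma}, with all $r_j$ close to $0$. This changes $B_f$ and $F_L$ by an arbitrarily small amount in the $C^2$ topology. Hence $B_\gamma$ is still a ball, its boundary is still embedded in the same ellipsoid, and the bound $\tau<2+\epsilon$ persists by \eqref{eq:tau}. Since $\gamma'$ has no zeros, $w>0$ everywhere and $F_L$ is an immersion. The preimages of the origin are the $k$ points $(r_j,0)$.
\end{proof}

\section{Boundaries in a round sphere}\label{sec:sphere}

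To include cones, we now allow singularities. A {\em minimal $n$-variety spanning} a closed $(n-1)$-dimensional submanifold $\Gamma\subset\R^m$ will mean a compactly supported integral $n$-varifold $\Sigma$ whose first variation satisfies $|\delta\Sigma(Y)|\le\int_\Gamma|Y|\,dV$ for all smooth vector fields $Y$. The immersions of Section \ref{sec:main} are examples. So is a {\em regular minimal cone}
\[
	C\Gamma=\{rx:0\le r\le1,\ x\in\Gamma\},
\]
where $\Gamma$ is a closed embedded minimal submanifold of the unit sphere $S^{m-1}$. We write $\chi$ for the Euler characteristic.

\begin{theorem}\label{th:sphere}
Let $n\ge2$, and let $\Sigma$ be a minimal $n$-variety spanning a closed submanifold $\Gamma$ of a round sphere with centre $q$. Then
\begin{equation}\label{eq:general}
	\Theta_\Sigma(q)\le 2^{(n-2)/2}\,\tau(\Gamma).
\end{equation}
If $n=3$, then also
\begin{equation}\label{eq:three}
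	\Theta_\Sigma(q)\le\frac{8\tau(\Gamma)+3\chi(\Gamma)}{18}.
\end{equation}
In particular, \eqref{eq:CG} holds at $q$ if $n=3$ and no component of $\Gamma$ is a topological sphere.
\end{theorem}

The quality of these bounds is shown by the Veronese embeddings, whose tightness is classical (see \cite{Kuiper}). Put $d=n-1$. The map
\[
	S^d\ni x\longmapsto\sqrt{n/d}\,\bigl(xx^T-\tfrac1nI\bigr)
\]
induces an embedding of $\RP^d$ onto a submanifold $V_d$ of the unit sphere in the space of traceless symmetric $n\times n$ matrices. It multiplies the metric by $2n/d$. Its components are spherical harmonics of degree two, with eigenvalue $2n$ on $S^d$. They therefore have eigenvalue $d$ on $V_d$, so $V_d$ is minimal in the sphere. Up to a constant factor, a height function has the form $x^TMx$. For almost every $M$ its critical points on $\RP^d$ are the $n$ eigenlines of $M$. Hence
\begin{equation}\label{eq:veronese}
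	\tau(V_d)=n,\qquad
	\Theta_{CV_d}(0)=\frac12\Bigl(\frac{2n}{n-1}\Bigr)^{(n-1)/2}\ge 2^{(n-2)/2},
\end{equation}
and the last inequality is strict for $n\ge3$. So the constant in \eqref{eq:general} is optimal up to a factor $n$. For the Veronese surface $V_2$, both sides of \eqref{eq:three} equal $3/2$.

\begin{theorem}\label{th:cones}
Let $n\ge2$. The inequality \eqref{eq:CG} holds at the vertex of every regular $n$-dimensional minimal cone if and only if $n\le3$. For $n=3$ and a connected link $\Gamma$, equality holds precisely when $\Gamma$ is a great sphere or a Veronese surface.
\end{theorem}

Both theorems rest on pointwise lower bounds for the integrand in \eqref{eq:tau}.

\begin{proposition}\label{prop:gauss}
Let $A$ be a symmetric $d\times d$ matrix whose entries are centred and jointly Gaussian, and let $t$ be a standard Gaussian variable independent of $A$. Put $D=\det(tI+A)$.
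\begin{enumerate}[\rm (a)]
\item We have $\E|D|\ge 2^{-(d+1)/2}\,\E|t|^d$.
\item If $d=2$, then $8\,\E|D|+3\,\E D\ge9$. Equality implies that $\operatorname{tr}A=0$ almost surely and $\E D=1/3$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For fixed $A$, the determinant is a monic polynomial $p(t)$ of degree $d$. Let $H_d(t)=(-1)^de^{t^2}\frac{d^d}{dt^d}e^{-t^2}$ be the Hermite polynomial. Indritz's inequality \cite{Indritz} states that
\[
	|H_d(t)|\le\sqrt{2^dd!}\;e^{t^2/2},\qquad t\in\R.
\]
Integrating by parts $d$ times, we get
\[
	d!\sqrt\pi=\int_\R pH_d\,e^{-t^2}dt\le\sqrt{2^dd!}\int_\R|p|\,e^{-t^2/2}dt.
\]
Thus $\E|p(t)|\ge2^{-(d+1)/2}\sqrt{d!}$. On the other hand, $\E|t|^d\le\sqrt{d!}$. This is clear for $d=0,1$, and it follows in general from $\E|t|^d=(d-1)\E|t|^{d-2}$. Averaging over $A$ gives (a).

(b) Write
\[
	A=\begin{pmatrix}h+x&y\\ y&h-x\end{pmatrix},\qquad D=(t+h)^2-x^2-y^2,
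\]
where $h,x,y$ are linear functions of a standard Gaussian vector $\xi'$ independent of $t$. As a quadratic form in $(t,\xi')$, the function $D$ has at most one positive and at most two negative eigenvalues. It takes the value $1$ at the unit vector $(1,0)$, so its largest eigenvalue $\sigma$ satisfies $\sigma\ge1$. If $\sigma=1$, then $(1,0)$ is an eigenvector. The mixed term $2th$ then vanishes, that is, $h=0$.

By orthogonal diagonalisation, $D$ has the law of
\[
	\sigma\bigl(g_0^2-\alpha g_1^2-\beta g_2^2\bigr),\qquad \alpha,\beta\ge0,
\]
with $g_0,g_1,g_2$ independent standard Gaussian variables. Put $s=\alpha+\beta$ and
\[
	\phi(u)=8|u|+3u=11u+16\max\{-u,0\}.
\]
The function $\phi$ is convex and positively homogeneous. Hence $\E\phi(g_0^2-\alpha g_1^2-\beta g_2^2)$ is convex and symmetric in $(\alpha,\beta)$, and it does not increase when both numbers are replaced by $s/2$. The variable $Z=(g_1^2+g_2^2)/2$ is exponentially distributed with mean one. So for $s>0$,
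\[
	\E\max\{sZ-g_0^2,0\}=s\,\E e^{-g_0^2/s}=s\theta,
	\qquad \theta=\sqrt{\frac{s}{s+2}},
\]
and the outer equality is trivial for $s=0$. Since $s=2\theta^2/(1-\theta^2)$, we conclude that
\[
	\E\phi(D)\ge\sigma\bigl(11(1-s)+16s\theta\bigr)
	=\sigma\Bigl(9+\frac{2(2\theta-1)^2(4\theta+1)}{1-\theta^2}\Bigr)\ge9.
\]
Equality forces $\sigma=1$ and $\theta=1/2$. Then $h=0$, $s=2/3$, and $\E D=1/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sphere}]
We may assume that $q=0$ and $\Gamma\subset S^{m-1}$. Let $d=n-1$. Testing the first variation with the position vector field shows that the mass of $\Sigma$ is at most $\Vol(\Gamma)/n$. Since $\Sigma$ is stationary in the open unit ball, the monotonicity formula gives
\begin{equation}\label{eq:mono}
	\Theta_\Sigma(0)\le\frac{\Vol(\Gamma)}{\Vol(S^d)}.
\end{equation}

A standard Gaussian normal vector at $x\in\Gamma$ can be written as $\xi=-tx+\xi'$, where $t$ is a standard Gaussian variable and $\xi'$ is an independent Gaussian normal vector tangent to $S^{m-1}$. Then $A_\xi=tI+A_{\xi'}$, so Proposition \ref{prop:gauss} applies at every point of $\Gamma$. Formula \eqref{eq:tau} for the round sphere reads $2=(2\pi)^{-d/2}\Vol(S^d)\,\E|t|^d$. Together with part (a) of the proposition, this yields
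\[
	\tau(\Gamma)\ge 2^{-(d-1)/2}\,\frac{\Vol(\Gamma)}{\Vol(S^d)}.
\]
In view of \eqref{eq:mono}, this proves \eqref{eq:general}.

Now let $d=2$. By the Gauss equation, $\E\det A_\xi$ is the Gaussian curvature $K$ of $\Gamma$. We integrate part (b) of the proposition, using \eqref{eq:tau} and the Gauss--Bonnet formula. The result is
\begin{equation}\label{eq:area}
	9\,\Area(\Gamma)\le2\pi\bigl(8\tau(\Gamma)+3\chi(\Gamma)\bigr)
\end{equation}
for every closed surface $\Gamma$ in the unit sphere, with equality only if $\Gamma$ is minimal in the sphere and $K\equiv1/3$. Combining \eqref{eq:area} with \eqref{eq:mono} gives \eqref{eq:three}.

Finally, a connected closed surface other than a sphere satisfies $3\chi\le\tau$. This is obvious if $\chi\le0$, and on $\RP^2$ every Morse function has at least three critical points. Summing over the components, we see that the right hand side of \eqref{eq:three} is at most $\tau(\Gamma)/2$.
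\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cones}]
For $n\ge4$ we have $2^{n/2}\ge n$, so \eqref{eq:veronese} gives $\Theta_{CV_{n-1}}(0)>\tau(V_{n-1})/2$. For $n=2$ the link is a union of great circles, and \eqref{eq:CG} is an equality.

Let $n=3$. Both sides of \eqref{eq:CG} are additive over the components of $\Gamma$, so we may assume that $\Gamma$ is connected. We must show that $\Area(\Gamma)\le2\pi\tau(\Gamma)$. If $\Gamma$ is not a sphere, this was just deduced from \eqref{eq:area}. If $\Gamma$ is a great sphere, it holds with equality. By a theorem of Calabi \cite{Calabi} (see also Barbosa \cite{Barbosa}), every other minimally immersed $2$-sphere in a unit sphere has area at least $12\pi$. For such a surface, \eqref{eq:area} gives
\[
	16\pi\,\tau(\Gamma)\ge9\,\Area(\Gamma)-12\pi\ge8\,\Area(\Gamma),
\]
as required.

Suppose that equality holds and $\Gamma$ is not a great sphere. In both remaining cases equality must then hold in \eqref{eq:area}, so $K\equiv1/3$. Calabi \cite{Calabi} also proved that an isometric minimal immersion of the round $2$-sphere of curvature $1/3$ into a unit sphere is congruent to the Veronese map. Applied to the universal cover of $\Gamma$, this shows that $\Gamma$ is a Veronese surface. Conversely, $V_2$ gives equality by \eqref{eq:veronese}.
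\end{proof}

For $n=3$, Theorem \ref{th:sphere} leaves one case undecided when $\Sigma$ is not a cone. If $\Gamma$ is a topological sphere and $\Theta_\Sigma(q)\ge2$, then \eqref{eq:three} gives $\tau(\Gamma)\ge15/4$, whereas \eqref{eq:CG} would give $\tau(\Gamma)\ge4$.

\begin{problem}
Let $\Sigma$ be a minimal $3$-variety spanning a topological $2$-sphere which lies in a round sphere with centre $q$. Does \eqref{eq:CG} hold at $q$?
\end{problem}

\end{document}
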